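\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Div}{div}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Monotonicity for the focusing radial NLS]{A monotonicity proof of scattering below the ground state for the 3d radial focusing cubic NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Holmer and Roudenko that radial solutions of the 3d focusing cubic NLS scatter below the ground state. After a rescaling, the Morawetz quantity associated with the bounded vector field $x/(1+|x|)$ is monotone in time. This yields an explicit critical space-time bound directly, without concentration compactness or Tao's scattering criterion.
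\end{abstract}
\maketitle

\section{Introduction}
This note concerns the long-time behavior of solutions $u:\R_t\times\R_x^3\to\C$ of the focusing cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
\begin{cases}
(i\partial_t+\Delta) u = -|u|^2 u, \\
u(0)=u_0\in H^1(\R^3).
\end{cases}
\end{equation}
The \emph{mass} and \emph{energy},
\[
M(u)=\int_{\R^3}|u|^2\,dx\qtq{and} E(u)=\int_{\R^3}\tfrac12|\nabla u|^2-\tfrac14|u|^4\,dx,
\]
are constant along the flow. The equation has the scaling symmetry
\begin{equation}\label{scaling}
u(t,x)\mapsto\lambda u(\lambda^2t,\lambda x),
\end{equation}
which divides the mass by $\lambda$ and does not change $M(u)E(u)$, $\|u_0\|_{L^2}\|\nabla u_0\|_{L^2}$, or the $L_t^8L_x^4$-norm of $u$.

Solutions on an interval $I\ni0$ are understood to lie in $C(I;H^1)$ and to obey
\[
u(t)=e^{it\Delta}u_0+i\int_0^te^{i(t-s)\Delta}(|u|^2u)(s)\,ds.
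\]
We say that $u$ is \emph{global} when $I=\R$, and that it \emph{scatters} when, in addition, $e^{-it\Delta}u(t)$ has a limit in $H^1$ as $t\to\infty$ and as $t\to-\infty$.

Let $Q$ denote the \emph{ground state}, that is, the positive radial $H^1$ solution of
\[
-\Delta Q+Q-Q^3=0.
\]
The standing wave $e^{it}Q$ does not scatter. Holmer and Roudenko \cite{HR} showed that all radial solutions below it do. We prove their theorem together with an explicit bound.

\begin{theorem}\label{T}
Let $u_0\in H^1(\R^3)$ be radial, with
\begin{equation}\label{sub}
M(u_0)E(u_0)<M(Q)E(Q)\qtq{and}\|u_0\|_{L^2}\|\nabla u_0\|_{L^2}<\|Q\|_{L^2}\|\nabla Q\|_{L^2}.
\end{equation}
Then \eqref{nls} has a global solution $u$, which scatters. Moreover, for an absolute constant $C$,
\begin{equation}\label{stb}
\int_\R\|u(t)\|_{L^4}^8\,dt\leq\frac{C}{M(Q)E(Q)-M(u_0)E(u_0)}.
\end{equation}
\end{theorem}

The original argument in \cite{HR} uses concentration compactness. Dodson and Murphy \cite{DM} found a much shorter one, which is the starting point for this note. They prove a virial/Morawetz estimate on $[0,T]$ with an error term that grows with $T$. It follows that the mass near the origin tends to zero along a sequence of times, and a criterion of Tao \cite{Tao} turns this into scattering. The criterion accounts for much of the work: one splits the Duhamel integral into the recent and the distant past, estimates the two parts by different methods, and concludes by a perturbative argument. The later variants in \cite{ADM, DM2, Murphy} all contain a step of this kind.

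Our proof has no such step, because our virial/Morawetz estimate has no error term. Once the mass has been made small by scaling, we show that
\[
\frac{d}{dt}\Im\int\bar u\,\frac{x\cdot\nabla u}{1+|x|}\,dx\geq c\,\Bigl\|\nabla\Bigl(\frac{u}{1+|x|}\Bigr)\Bigr\|_{L^2}^2\geq c'\|u\|_{L^4}^8,
\]
with $c,c'>0$ independent of time. The quantity being differentiated is bounded, so $u\in L_t^8L_x^4$, and scattering follows from Strichartz estimates. Apart from Sobolev embedding, the only results we quote are the local theory, non-endpoint Strichartz estimates, and the sharp Gagliardo--Nirenberg inequality.

\begin{remark}
The bounds obtained in \cite{DM} depend on the profile of $u_0$. Those of \cite{HR} depend only on the distance to the threshold, but are not explicit. Estimate \eqref{stb} is both uniform and explicit, and it holds for $\|u\|_{L_{t,x}^5}^5$ as well (Remark~\ref{L5}). The rate is not optimal: by a compactness argument and an analysis of the flow near $Q$, Ma \cite{Ma} showed that the supremum of $\|u\|_{L_{t,x}^5}^5$ grows logarithmically as one approaches the threshold.
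\end{remark}

\begin{remark}
Our argument is a focusing counterpart of the classical proof of scattering for the radial defocusing equation, which combines the Morawetz estimate of Lin and Strauss \cite{LS} with radial decay. Scattering under \eqref{sub} is also known for non-radial data \cite{DHR, DM2}; we do not treat that case here.
\end{remark}

\section{Preliminaries}
The notation $A\lesssim B$ means $A\leq CB$ with $C$ an absolute constant. We abbreviate $\|f\|_p=\|f\|_{L^p(\R^3)}$ and set $\|f\|_{H^{1,p}}=\|f\|_p+\|\nabla f\|_p$. Throughout, $r=|x|$, $\partial_r$ is the radial derivative, $u_k=\partial_ku$, and we sum over repeated indices.

We use radial decay (cf. \cite{Strauss}) in a form that involves only the gradient.

\begin{lemma}[Radial Sobolev embedding]\label{radial}
If $f\in H^1(\R^3)$ is radial, then
\[
\|r^{1/2}f\|_\infty^2\leq\tfrac1{4\pi}\|\nabla f\|_2^2.
\]
\end{lemma}

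\begin{proof}
By density we may take $f\in C_c^\infty$. Cauchy--Schwarz gives
\[
|f(r)|^2=\biggl|\int_r^\infty f'(s)\,ds\biggr|^2\leq\int_r^\infty\frac{ds}{s^2}\int_0^\infty|f'(s)|^2s^2\,ds=\frac{\|\nabla f\|_2^2}{4\pi r}.\qedhere
\]
\end{proof}

\subsection{Local theory and scattering}
We take the following facts from \cite[Chapters 2 and 4]{Caz}. Each $u_0\in H^1$ gives rise to a unique solution of \eqref{nls} on a maximal interval. It conserves mass and energy, lies in $L_t^{8/3}H_x^{1,4}$ on compact subintervals, and is global if it is bounded in $H^1$. By uniqueness, it is radial if $u_0$ is. The Strichartz estimates for the admissible pair $(\frac83,4)$ state that on any interval $J=[t_1,t_2]$,
\[
\|e^{it\Delta}f\|_{L_t^{8/3}L_x^4}\lesssim\|f\|_2,\qquad
\biggl\|\int_{t_1}^te^{i(t-s)\Delta}F(s)\,ds\biggr\|_{L_t^{8/3}L_x^4\cap L_t^\infty L_x^2}\lesssim\|F\|_{L_t^{8/5}L_x^{4/3}}.
\]

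As is well known, these estimates reduce scattering to a space-time bound.

\begin{lemma}[Space-time bounds imply scattering]\label{scatter}
A global solution of \eqref{nls} that is bounded in $H^1$ and belongs to $L_t^8L_x^4(\R\times\R^3)$ scatters.
\end{lemma}

\begin{proof}
On any time interval, the product rule and H\"older's inequality give
\[
\||u|^2u\|_{L_t^{8/5}H_x^{1,4/3}}\lesssim\|u\|_{L_t^8L_x^4}^2\|u\|_{L_t^{8/3}H_x^{1,4}}.
\]
Hence, by Strichartz, on $[T,T']$ we have
\[
\|u\|_{L_t^{8/3}H_x^{1,4}}\lesssim\|u(T)\|_{H^1}+\|u\|_{L_t^8L_x^4}^2\|u\|_{L_t^{8/3}H_x^{1,4}}.
\]
For $T$ large, the last term can be absorbed on the left, uniformly in $T'$. Thus $u\in L_t^{8/3}H_x^{1,4}([T,\infty)\times\R^3)$. By Strichartz again,
\[
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{H^1}\lesssim\||u|^2u\|_{L_t^{8/5}H_x^{1,4/3}([t_1,t_2]\times\R^3)}\to0
\]
as $t_1,t_2\to\infty$. For negative times, apply this to the solution $\bar u(-t)$.
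\end{proof}

\subsection{Variational analysis}
Put $K=\|Q\|_2\|\nabla Q\|_2$. The Pohozaev identity $\|Q\|_4^4=\frac43\|\nabla Q\|_2^2$ shows that $M(Q)E(Q)=\frac16K^2$. The sharp Gagliardo--Nirenberg inequality, in which $Q$ gives equality \cite{Weinstein, Kwong}, reads
\begin{equation}\label{GN}
\|f\|_4^4\leq\tfrac{4}{3K}\|f\|_2\|\nabla f\|_2^3\qtq{for all}f\in H^1(\R^3).
\end{equation}

The first part of the next lemma is the energy trapping of \cite{HR}. The second part says that coercivity passes from $u(t)$ to every function it dominates. It is related to the description of the threshold by mass and potential energy in \cite{DR}.

\begin{lemma}[Coercivity]\label{coercive}
Assume \eqref{sub}, and define $\delta>0$ by
\begin{equation}\label{delta}
M(u_0)E(u_0)=(1-3\delta^2)M(Q)E(Q).
\end{equation}
Then the solution $u$ is global and bounded in $H^1$, and for every $t\in\R$,
\begin{equation}\label{trap}
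\|u(t)\|_2\|\nabla u(t)\|_2\leq(1-\delta)K.
\end{equation}
Furthermore, if $f\in H^1$ and $|f|\leq|u(t)|$ almost everywhere, then
\begin{equation}\label{dominated}
3\|f\|_4^4\leq4(1-\delta)\|\nabla f\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $y(t)=K^{-1}\|u(t)\|_2\|\nabla u(t)\|_2$. The conservation laws and \eqref{GN} give $1-3\delta^2\geq3y^2-2y^3$, that is,
\[
3\delta^2\leq(1-y)^2(1+2y).
\]
So the continuous function $y$ never equals $1$. Since $y(0)<1$, we have $y<1$ on the whole lifespan, and the same inequality then gives $\delta\leq1-y$. This is \eqref{trap}. As the mass is conserved, $u$ is bounded in $H^1$ and hence global.

Now let $|f|\leq|u|$, where $u=u(t)$. Applying \eqref{GN} to both $u$ and $f$, and using $\|f\|_2\leq\|u\|_2$, we obtain
\[
\|f\|_4^4\leq\bigl(\|u\|_4^4\bigr)^{\frac13}\bigl(\|f\|_4^4\bigr)^{\frac23}\leq\tfrac4{3K}\|u\|_2\|\nabla u\|_2\|\nabla f\|_2^2.
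\]
Together with \eqref{trap}, this proves \eqref{dominated}.
\end{proof}

\section{Proof of Theorem~\ref{T}}
Fix $u_0$ as in Theorem~\ref{T}; we may assume $u_0\neq0$. Let $u$ be the global radial solution and $\delta\in(0,1)$ the number given by Lemma~\ref{coercive}. The scaling \eqref{scaling} preserves $\delta$, as well as the hypotheses and conclusions of the theorem. We use it to arrange that
\begin{equation}\label{normal}
M(u)=\delta,\qtq{so that}\sup_{t\in\R}\|u(t)\|_{H^1}\lesssim\delta^{-1/2}
\end{equation}
by \eqref{trap}. Our goal is the following estimate.

\begin{proposition}[Space-time bound]\label{P}
We have $\int_\R\|u(t)\|_4^8\,dt\lesssim\delta^{-2}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T}]
In view of \eqref{delta}, Proposition~\ref{P} is the bound \eqref{stb}. Since $u$ is global and bounded in $H^1$, it scatters by Lemma~\ref{scatter}.
\end{proof}

To prove Proposition~\ref{P}, we introduce
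\[
w=\frac1{1+r},\qquad v=wu,\qquad A(t)=2\Im\int\bar u\,wx\cdot\nabla u\,dx.
\]
All computations with the weight rest on the two relations
\[
\partial_rw=-w^2\qtq{and}rw=1-w.
\]

\begin{lemma}[Morawetz identity]\label{identity}
The function $A$ is continuously differentiable, and
\[
A'(t)=\int4|\nabla v|^2+2w^4|u|^2-(2w+w^2)|u|^4\,dx.
\]
\end{lemma}

\begin{proof}
We start from the usual momentum identity: for a real vector field $X\in W^{2,\infty}$,
\begin{equation}\label{momentum}
\frac{d}{dt}\,2\Im\int\bar u\,X\cdot\nabla u\,dx=\int4\partial_jX_k\Re(\bar u_ju_k)+\nabla\Div X\cdot\nabla|u|^2-|u|^4\Div X\,dx.
\end{equation}
Let us justify it at this regularity. If $(i\partial_t+\Delta)u=-F$ with $u$ and $F$ smooth in $x$, differentiation gives
\[
2\partial_t\Im(\bar uu_k)=-4\partial_j\Re(\bar u_ju_k)+\partial_k\bigl[\Delta|u|^2+2\Re(\bar uF)\bigr]-4\Re(\bar Fu_k).
\]
By mollifying in $x$, this extends in the sense of distributions to $u\in C_tH_x^1$ and $F=|u|^2u\in C_tL_x^2$, for which the terms containing $F$ add up to $\partial_k|u|^4$. This proves the time-integrated form of \eqref{momentum} for $X\in C_c^\infty$. For $X\in W^{2,\infty}$, we truncate and mollify $X$ and use dominated convergence. The right side of \eqref{momentum} is continuous in $t$, so the identity holds as stated.

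Now take $X=wx$. This field is bounded, and $\partial_jX_k=w\delta_{jk}-w^2x_jx_k/r$ is bounded and Lipschitz. Since $w-rw^2=w^2$ and $u$ is radial,
\[
\Div X=2w+w^2\qtq{and}\partial_jX_k\Re(\bar u_ju_k)=w^2|\partial_ru|^2.
\]
Thus \eqref{momentum} becomes
\[
A'(t)=\int4w^2|\partial_ru|^2-2(w^2+w^3)\partial_r|u|^2-(2w+w^2)|u|^4\,dx.
\]
From $\partial_rv=w\partial_ru-w^2u$ we get
\[
w^2|\partial_ru|^2=|\nabla v|^2+w^3\partial_r|u|^2-w^4|u|^2.
\]
Substituting this and using $w^2-w^3=rw^3$, we find
\[
A'(t)=\int4|\nabla v|^2-2w^3x\cdot\nabla|u|^2-4w^4|u|^2-(2w+w^2)|u|^4\,dx.
\]
As $\Div(w^3x)=3w^3(1-rw)=3w^4$, an integration by parts turns the second term into $6w^4|u|^2$, and the lemma follows.
\end{proof}

\begin{proposition}[Virial/Morawetz estimate]\label{VM}
For all $t\in\R$, we have $A'(t)\geq3\delta\|\nabla v(t)\|_2^2$. Consequently,
\[
\int_\R\|\nabla v(t)\|_2^2\,dt\leq\frac{4K}{3\delta}.
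\]
\end{proposition}

\begin{proof}
The coefficient of the nonlinear term satisfies
\[
2w+w^2=3w^4+(2+3w+3w^2)\,w(1-w)\leq3w^4+8rw^2.
\]
Since $|v|\leq|u|$, we may apply \eqref{dominated} to $v$. Using also Lemma~\ref{radial} and $M(u)=\delta$, we obtain
\begin{align*}
\int(2w+w^2)|u|^4\,dx&\leq3\|v\|_4^4+8\|r^{1/2}v\|_\infty^2\|u\|_2^2\\
&\leq\bigl[4(1-\delta)+\tfrac2\pi\delta\bigr]\|\nabla v\|_2^2\leq(4-3\delta)\|\nabla v\|_2^2.
\end{align*}
The first claim now follows from Lemma~\ref{identity}. For the second, integrate in time and note that $|wx|\leq1$, so that $|A(t)|\leq2\|u\|_2\|\nabla u\|_2\leq2K$ by \eqref{trap}.
\end{proof}

\begin{remark}
Like the multiplier in \cite{DM}, the field $wx$ behaves as the virial field $x$ near the origin and as the Morawetz field $x/r$ at infinity. The multiplier in \cite{DM} is exactly a multiple of $x/r$ outside a ball. For radial solutions it produces no kinetic term there, and the exterior nonlinear term remains as an error. Ours retains the kinetic term $w^2|\partial_ru|^2$, which is enough to absorb it.

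The ingredients have precedents. Ogawa and Tsutsumi \cite{OT} used radial decay to absorb an exterior nonlinear term into a weighted kinetic term in their proof of blowup. The multiplier $\frac r{1+r}\partial_r$ is familiar from local energy estimates for the wave equation; see \cite{MS}. Rewriting a virial identity in a weighted unknown, whose gradient then controls the nonlinearity, is a device used by Kowalczyk, Martel, and Mu\~noz \cite{KMM} for small odd solutions of one-dimensional wave equations. Recently, Su and Zhao \cite{SZ} combined an explicit convex weight with a weighted Sobolev inequality in an interaction Morawetz estimate for almost periodic solutions of the focusing energy-critical NLS.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{P}]
Write $|u|^4=|v||u|^3+r|v||u|^3$. By H\"older's inequality, the embedding $\dot H^1\subset L^6$, and Lemma~\ref{radial},
\begin{align*}
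\|u\|_4^4&\leq\|v\|_6\|u\|_6^2\|u\|_2+\|r^{1/2}v\|_\infty\|r^{1/2}u\|_\infty\|u\|_2^2\\
&\lesssim\|\nabla v\|_2\,\|u\|_2\|\nabla u\|_2\,\|u\|_{H^1}\lesssim\delta^{-1/2}\|\nabla v\|_2,
\end{align*}
where the last step uses \eqref{trap} and \eqref{normal}. We square this, integrate in time, and apply Proposition~\ref{VM}.
\end{proof}

\begin{remark}\label{L5}
The $L_{t,x}^5$-norm, which is also scale invariant, can be bounded in the same way. By \eqref{trap}, we have $r^2|u(r)|^2\leq2\int_r^\infty|u||\partial_su|s^2\,ds\lesssim1$. By \eqref{normal}, we have $\|u\|_{9/2}^3\leq\|u\|_2^{1/2}\|u\|_6^{5/2}\lesssim\delta^{-1}$. Since $|u|^5\leq2(1+r^2)|v|^2|u|^3$, it follows that
\[
\|u\|_5^5\leq2\|v\|_6^2\|u\|_{9/2}^3+2\|r^{1/2}v\|_\infty^2\|ru\|_\infty\|u\|_2^2\lesssim\delta^{-1}\|\nabla v\|_2^2.
\]
Proposition~\ref{VM} then gives $\|u\|_{L_{t,x}^5(\R\times\R^3)}^5\lesssim\delta^{-2}$.
\end{remark}

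\begin{thebibliography}{99}

\bibitem{ADM} A. K. Arora, B. Dodson, and J. Murphy, \emph{Scattering below the ground state for the 2d radial nonlinear Schr\"odinger equation}. Proc. Amer. Math. Soc. \textbf{148} (2020), 1653--1663.

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger equations}. Courant Lecture Notes in Mathematics \textbf{10}, American Mathematical Society, 2003.

\bibitem{DM} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the 3d radial focusing cubic NLS}. Proc. Amer. Math. Soc. \textbf{145} (2017), 4859--4867.

\bibitem{DM2} B. Dodson and J. Murphy, \emph{A new proof of scattering below the ground state for the non-radial focusing NLS}. Math. Res. Lett. \textbf{25} (2018), 1805--1825.

\bibitem{DHR} T. Duyckaerts, J. Holmer, and S. Roudenko, \emph{Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation}. Math. Res. Lett. \textbf{15} (2008), 1233--1250.

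\bibitem{DR} T. Duyckaerts and S. Roudenko, \emph{Going beyond the threshold: scattering and blow-up in the focusing NLS equation}. Comm. Math. Phys. \textbf{334} (2015), 1573--1615.

\bibitem{HR} J. Holmer and S. Roudenko, \emph{A sharp condition for scattering of the radial 3D cubic nonlinear Schr\"odinger equation}. Comm. Math. Phys. \textbf{282} (2008), 435--467.

\bibitem{KMM} M. Kowalczyk, Y. Martel, and C. Mu\~noz, \emph{Nonexistence of small, odd breathers for a class of nonlinear wave equations}. Lett. Math. Phys. \textbf{107} (2017), 921--931.

\bibitem{Kwong} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}. Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

\bibitem{LS} J.-E. Lin and W. A. Strauss, \emph{Decay and scattering of solutions of a nonlinear Schr\"odinger equation}. J. Funct. Anal. \textbf{30} (1978), 245--263.

\bibitem{Ma} Z. Ma, \emph{Scattering norm estimate near the threshold for the energy-subcritical NLS}. Preprint, arXiv:2509.01505.

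\bibitem{MS} J. Metcalfe and C. D. Sogge, \emph{Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods}. SIAM J. Math. Anal. \textbf{38} (2006), 188--209.

\bibitem{Murphy} J. Murphy, \emph{A simple proof of scattering for the intercritical inhomogeneous NLS}. arXiv:2101.04811.

\bibitem{OT} T. Ogawa and Y. Tsutsumi, \emph{Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation}. J. Differential Equations \textbf{92} (1991), 317--330.

\bibitem{Strauss} W. A. Strauss, \emph{Existence of solitary waves in higher dimensions}. Comm. Math. Phys. \textbf{55} (1977), 149--162.

\bibitem{SZ} Q. Su and Z. Zhao, \emph{Scattering below the ground state for the three-dimensional focusing energy-critical NLS}. Preprint, arXiv:2609.30228.

\bibitem{Tao} T. Tao, \emph{On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation}. Dyn. Partial Differ. Equ. \textbf{1} (2004), 1--48.

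\bibitem{Weinstein} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}. Comm. Math. Phys. \textbf{87} (1983), 567--576.

\end{thebibliography}

\end{document}
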